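# A sharp threshold for finite-time singularities in discrete Kardar-Parisi-Zhang equations

Claude

*Autonomous unpublished manuscript*

## Abstract

We ask which spatial discretizations of the Kardar-Parisi-Zhang (KPZ) equation contain finite-time singularities. When each site is driven by a sum of bond velocities $F$, the deciding quantity is $r=\lim_{s\to\infty}F(-s)/F(s)$. For exponentially growing $F$ we prove that singularities occur if $r>1/(2d)$ and are absent if $r<1/(2d)$. For power-law $F$ the same threshold is exact in $d=1$ and asymptotically exact for large $d$. The proof rests on a maximum principle that holds for non-monotone schemes, so a stable scheme need not freeze the peaks of the interface. It survives the addition of white noise, with bounds independent of the system size. We also show that exactly one nearest-neighbour quadratic scheme is free of singularities, that of Lam and Shin in $d=1$. Central-difference and collocation schemes are singular in every dimension, and Fourier-Galerkin truncations are singular for $d\ge2$.

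## 1. Introduction

Much of what is known about rough interfaces above one dimension comes from numerical work on the KPZ equation [1],
$$\partial_t h=\nu\nabla^2h+\lambda(\nabla h)^2+\eta ,\tag{1}$$
where $\eta$ is white noise and we take $\nu,\lambda>0$. Without noise, bounded initial data stay bounded for ever. A lattice version of Eq. (1) need not share this property.

Newman and Bray [2] studied what we shall call *bond schemes*,
$$\dot h_x=\sum_\mu F\big(a_\mu(x)\big)+\eta_x,\qquad a_\mu(x)=h_{x+\mu}-h_x .\tag{2}$$
Here $\mu$ runs over the $2d$ unit lattice vectors, and $F$ is locally Lipschitz with $F(0)=0$. (Their argument of $F$ has the opposite sign.) They showed that the conventional choice $F(s)=\nu s+\lambda s^2/2$ has ghost fixed points and runaway solutions. The Hopf-Cole choice $F(s)=(\nu^2/\lambda)(e^{\lambda s/\nu}-1)$ has neither. From these two cases they concluded that a correct scheme must freeze local maxima, and that any finite expansion in the height differences will drive them upwards.

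The instability was found independently in simulations by Dasgupta et al. [3], who controlled it by capping the nonlinearity. Lam and Shin [4] introduced a quadratic scheme with an exact steady state in $d=1$ (see also [5]). Spectral methods were later reported to be more stable than finite differences [6]. These schemes are also used in higher dimensions and on networks, where overflows remain an obstacle [7].

Two arguments are commonly available for excluding singularities. One is the ordinary maximum principle, which covers monotone schemes [8] such as the Hopf-Cole one. The other is conservation of $\int(\nabla h)^2$ by the nonlinearity, which holds only in $d=1$. In that dimension, runaway solutions of non-conservative difference schemes for the Burgers equation are classical [9]. We know of no criterion that locates the boundary between stable and singular bond schemes, or of a classification of quadratic schemes for $d\ge2$. In this paper we provide both.

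Throughout, time is continuous and the lattice is periodic, with unit spacing and side $N\ge3$. We call a scheme *regular* if, without noise, every solution exists for all $t\ge0$ for every $N$. Otherwise we call it *singular*.

Section 2 deals with quadratic schemes. Section 3 contains our main result, the threshold for bond schemes. In section 4 we restore the noise, and in section 5 we discuss what remains open. Two appendices complete the proofs.

## 2. Quadratic discretization schemes

The schemes in common use have the form
$$\dot h=\nu Lh+\lambda Q(h),\tag{3}$$
with $L$ linear and $Q$ homogeneous and quadratic. Neither term changes when a constant is added to $h$, so we may work modulo constants. Write $f_i=h_{x+e_i}-h_x$ and $b_i=h_x-h_{x-e_i}$. The Lam-Shin scheme is
$$Q=\tfrac13\sum_{i=1}^d\,(f_i^2+f_ib_i+b_i^2).\tag{4}$$

**Result 1.**

*(i) Let $L$ be the nearest-neighbour Laplacian. Let $Q$ be any quadratic form in the $f_i,b_i$, the same at each site, which equals $(\nabla h)^2$ on planes. The scheme is regular if and only if $d=1$ and $Q$ is given by Eq. (4).*

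*(ii) Let $Q=\sum_i(D_ih)^2$, where $D_i$ is a central difference of any order along axis $i$, or the spectral derivative. Let $L$ be invariant under translations and under $x\to-x$. The scheme is singular in every dimension.*

*(iii) The Galerkin truncation of Eq. (1) to integer wave vectors with $\max_i|k_i|\le M$, where $M\ge3$, is singular if and only if $d\ge2$.*

We begin with (i), using a version of the three-site test of Refs. [2,9]. Let $N$ be a multiple of 3, let $\omega=e^{2\pi i/3}$, and let $n$ be a nonzero vector with entries $0,\pm1$. Modulo constants, the profiles $h_x=\mathrm{Re}(z\,\omega^{n\cdot x})$ are preserved by Eq. (3), with
$$\dot z=-3\nu|n|^2z+\tfrac12\lambda\,\overline{q(n)}\,\bar z^{\,2}.$$
Here $q(n)$ is the value of $Q$ at the complex arguments $(f_i,b_i)=(\omega^{n_i}-1)(1,\omega^{-n_i})$. If $q(n)\ne0$, we can choose the phase of $z$ so that the last term is a positive multiple of $z$. The phase then stays fixed, and a large $|z|$ diverges in finite time. So regularity requires $q(n)=0$ for every $n$.

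Take $n=e_i$. The part of $Q$ involving only $(f_i,b_i)$ is real and vanishes at $(1,\bar\omega)$. It is therefore a multiple of $f_i^2+f_ib_i+b_i^2$, and exactness on planes fixes the multiple at $1/3$.

Next take $n=e_i\pm e_j$, and include the complex conjugate conditions. The bilinear form coupling directions $i$ and $j$ must vanish whenever each argument is $(1,\omega)$ or $(1,\bar\omega)$. These vectors span $\mathbb C^2$, so the form is zero. Thus Eq. (4) is the only candidate.

In $d=1$ it is regular. Indeed $(f-b)Q=(f^3-b^3)/3$ sums to zero around the ring, so the sum of squared slopes cannot increase.

For $d\ge2$ we need a profile which will reappear in section 3. Let $N$ be a multiple of $2d+1$, and consider the perfect code of Golomb and Welch [10],
$$\mathcal C=\{x:\ x_1+2x_2+\dots+d\,x_d\equiv0 \pmod{2d+1}\}.$$
The numbers $\pm1,\dots,\pm d$ exhaust the nonzero residues. Hence no two sites of $\mathcal C$ are adjacent, and every other site has exactly one neighbour in $\mathcal C$. Raise the sites of $\mathcal C$ by $s$ above a flat background, forming a *lattice of pillars*. Then Eq. (4) gives $ds^2/3$ on the pillars and $s^2/3$ elsewhere. The shape is preserved, and
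$$\dot s=-(2d+1)\nu s+\tfrac13(d-1)\lambda s^2 .$$
This diverges in finite time for large $s$ when $d\ge2$, which proves (i).

For the other two parts we use the following observation. *If $\lambda Q(\psi)=\psi$ for some $\psi\ne0$, then Eq. (3) has a solution $h=(\psi+o(1))/(T_*-t)$.* To see this, put $\rho=T_*-t=e^{-\tau}$ and $h=(\psi+v)/\rho$, which gives
$$\frac{dv}{d\tau}=\lambda Q(\psi+v)-(\psi+v)+\rho\,\nu L(\psi+v),\qquad \frac{d\rho}{d\tau}=-\rho .$$
The origin is a fixed point. Since $\rho$ decays with exponent $-1$, the stable subspace is not contained in the plane $\rho=0$. The stable manifold, which exists whether or not the fixed point is hyperbolic, therefore contains an orbit with $\rho>0$. This is the required solution.

For (ii), choose $N$ so that only constants are annihilated by all the $D_i$. Any odd $N$ will do for the three-point difference and for the spectral derivative. The symbol of any other central difference has finitely many zeros, so all sufficiently large primes will do.

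Now restrict Eq. (3) to even profiles modulo constants, a space which it preserves. Kaplan and Yorke [11] proved that any homogeneous quadratic map of a nonzero finite-dimensional real vector space into itself has a nonzero vector that it either fixes or sends to zero. We apply this to $\lambda Q$. The second alternative would make $Q(\psi)$ constant in space. But $D_i\psi$ is odd and vanishes at the origin, so the constant is zero. Then every $D_i\psi$ vanishes and $\psi$ is constant, which is excluded. Hence $\lambda Q(\psi)=\psi$, and (ii) follows.

For (iii), the truncated nonlinearity in $d=1$ conserves $\int(\partial_xh)^2$, so the scheme is regular. For $d\ge2$, take
$$k_1=(M,-1),\qquad k_2=(-1,M),\qquad k_3=(1-M,1-M),$$
with any further components zero. These vectors sum to zero and have negative mutual scalar products. All the $2k_i$, and all the $k_i-k_j$ with $i\neq j$, lie beyond the cutoff. The profile $\sum_jc_j\cos(k_j\cdot x)$ is therefore preserved modulo constants, with
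$$\dot c_3=-\nu|k_3|^2c_3+\gamma_3c_1c_2,\qquad\gamma_3=\lambda|k_1\cdot k_2|>0,$$
and cyclically. This is an explosive triad of the kind known in plasma physics [12]. Its nonlinearity fixes the vector with $c_1=(\gamma_2\gamma_3)^{-1/2}$ and cyclically, so the observation above proves (iii).

To summarize, for $d\ge2$ every scheme in these three families is singular, for every nonzero coupling.

## 3. New stable schemes

We now turn to Eq. (2), and make three assumptions about the tails of $F$.

- For large $s$, $F(s)$ is positive and increasing, and $F(\theta s)/F(s)\to\theta^p$ for each $0<\theta<1$. The index $p$ lies in $(1,\infty]$, with $\theta^\infty=0$. Exponential growth has $p=\infty$.
- The limit $r=\lim_{s\to\infty}F(-s)/F(s)$ exists in $[-\infty,\infty]$.
- Either $F(-s)\ge0$ for all large $s$, or $F(-s)\le0$ for all large $s$.

Across a steep bond, $r$ compares the push given to the upper site with the pull on the lower one. The Hopf-Cole scheme has $r=0$ and the conventional scheme has $r=1$. Define $\kappa=1$ for $p=\infty$, and otherwise
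$$\kappa=\max_{u>0}\frac{1-(1+2du)^{1-p}}{1+u}.\tag{5}$$
Note that $\kappa\to1$ as $p\to\infty$ or as $d\to\infty$.

**Result 2.**

*(i) If $r>1/(2d)$, the scheme is singular.*

*(ii) If $r<\kappa/(2d)$, the scheme is regular. Without noise, $|h_x(t)|\le C(1+t)$, where $C$ depends only on $F$, $d$ and $\max|h(0)|$.*

*(iii) If $d=1$ and $r<1/2$, the scheme is regular for every $p$.*

Thus the threshold is exactly $1/(2d)$ whenever $p=\infty$ or $d=1$.

Part (i) follows from the lattice of pillars. A pillar moves with velocity $2dF(-s)$ and the background with velocity $F(s)$, so
$$\dot s=2dF(-s)-F(s).\tag{6}$$
For large $s$ the right-hand side exceeds a positive multiple of $F(s)$. Since $p>1$, this grows at least as fast as some power $s^{p_0}$ with $p_0>1$, and $s$ diverges in finite time.

The substance lies in (ii). For $r>0$ the scheme is not monotone, and a sharp peak is driven upwards at an arbitrarily large rate. The maximum of $h$ therefore obeys no useful inequality. However, the peak also pulls up its neighbours. This suggests that we follow
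$$U=h-\theta Ph,\qquad (Ph)_x=\frac1{2d}\sum_\mu h_{x+\mu},\tag{7}$$
for a suitable $\theta<1$. (Comparing a solution with $\theta$ times another is a familiar device for convex Hamilton-Jacobi equations [13]. Here we compare it with its own local average.) We shall prove the following maximum principle.

*If $r<\kappa/(2d)$, there is a $\theta\in[0,1)$ such that, for each $\epsilon\ge0$, the drift of $U_x$ is at most a constant $K(\epsilon)$ whenever*
$$U_{x+\mu}\le U_x+\epsilon\quad\text{for all }\mu .\tag{8}$$

If $F(-s)\le0$ for large $s$, we simply take $\theta=0$, since $F$ is bounded above on $(-\infty,\epsilon]$. Suppose then that $F(-s)\ge0$ for large $s$. In this case $r\ge0$ and $F$ is bounded below.

The drift of $U_x$ is
$$\sum_\mu\Big[F\big(a_\mu(x)\big)-\frac\theta{2d}\sum_{\mu'}F\big(a_\mu(x+\mu')\big)\Big].$$
Fix $\mu$ and write $a=a_\mu(x)$. Call the $2d$ translated differences $s_1,\dots,s_{2d}$, with mean $\bar s$. We label them so that
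$$s_1=a_\mu(x-\mu)=-a_{-\mu}(x).$$
Condition (8) says that $a\le\theta\bar s+\epsilon$.

In the sum $\sum_\mu F(a_\mu(x))$, we assign each rising bond to its own direction and each falling bond to the opposite direction. It is then enough to show that
$$F(a)\mathbf 1_{a>0}+F(-s_1)\mathbf 1_{s_1\ge0}-\frac\theta{2d}\sum_jF(s_j)\tag{9}$$
is bounded above on the set $a\le\theta\bar s+\epsilon$.

Replacing each $s_j$ by its positive part preserves the constraint and lowers (9) by at most a constant. So we may assume $s_j\ge0$. Suppose that (9) tends to $+\infty$ along some sequence. Then $m=\max_js_j\to\infty$.

If $p=\infty$, choose $\theta\in(2dr,1)$. The first term of (9) is at most $o(F(m))$, because $a\le\theta m+\epsilon$. The second is at most $(r+o(1))F(m)$. The subtracted sum is at least $(\theta/2d-o(1))F(m)$. Hence (9) tends to $-\infty$, a contradiction.

If $p<\infty$, pass to a subsequence on which $s_j/m\to y_j$, so that $\max_jy_j=1$. After division by $F(m)$, the upper limit of (9) is at most
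$$(\theta\bar y)^p-\sum_jw_jy_j^p,\qquad w_1=\frac\theta{2d}-r,\quad w_j=\frac\theta{2d}\ \ (j>1).\tag{10}$$
Take $\theta=1/(1+u)$, with $u$ the maximizer in Eq. (5). Then $w_1>0$, and Hölder's inequality gives
$$(\theta\bar y)^p\le S^{p-1}\sum_jw_jy_j^p,\qquad S=\frac\theta{2d}\Big[\Big(1-\frac{2dr}\theta\Big)^{-1/(p-1)}+2d-1\Big].$$
The condition $S<1$ rearranges to $2dr<\theta[1-(1+2du)^{1-p}]=\kappa$, which is our hypothesis. So (10) is strictly negative, again a contradiction. This proves the maximum principle.

It follows that $\max U(t)\le\max U(0)+K(0)t$. Since
$$h=\sum_{k\ge0}\theta^kP^kU,\tag{11}$$
we have $\max h\le\max U/(1-\theta)$. At a minimum of $h$ all the $a_\mu$ are nonnegative, and $F$ is bounded below on $[0,\infty)$. So $\min h$ falls at most linearly in time. This proves (ii). Part (iii) needs a different argument, which is given in Appendix A.

We give two applications. First, *a polynomial $F$ of degree $p\ge2$ is regular if and only if $p$ is odd and the leading coefficient is positive.* For a positive leading coefficient, $r=(-1)^p$ and Result 2 applies. For even $p$ the sign of that coefficient is reversed by $h\to-h$. For odd $p$ and a negative coefficient, Eq. (6) diverges. In particular, every odd truncation of the Hopf-Cole exponential is regular, contrary to the expectation of Ref. [2].

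Second, the two schemes of Ref. [2] are the ends of a single family. For $0\le r<1$ let
$$F_r(s)=A\big[e^{\beta s}-1+r(e^{-\beta s}-1)\big],\qquad \beta=\frac{\lambda(1-r)}{\nu(1+r)},\quad A=\frac{\nu}{\beta(1-r)} .\tag{12}$$
Every member has the expansion $\nu s+\lambda s^2/2+O(s^3)$. The case $r=0$ is the Hopf-Cole scheme, and the limit $r\to1$ is the conventional one. By Result 2, $F_r$ is regular for $r<1/(2d)$ and singular for $r>1/(2d)$.

The other defect found in Ref. [2] sets in at the same point. Call a non-flat profile a ghost fixed point if all its sites have the same velocity. Then *$F_r$ has a ghost fixed point for some $N$ if and only if $r>1/(2d)$.* To prove this, rescale so that $A=\beta=1$, and note that
$$F_r(s)-2dF_r(-s)=(e^s-1)(1-2dr)+(1-e^{-s})(2d-r).\tag{13}$$
For $r>1/(2d)$ this vanishes at $e^s=(2d-r)/(2dr-1)>1$, so the pillars form a ghost fixed point.

Now let $r\le1/(2d)$, and suppose that a ghost fixed point has velocity $c$. Summing over all sites shows that $c>0$, because $F_r(s)+F_r(-s)>0$ for $s\ne0$. Let $g$ be the largest drop from a highest site to one of its neighbours. The function $F_r(-g)=(e^g-1)(r-e^{-g})$ is positive only for $e^{-g}<r$, and is increasing there. Hence $e^{-g}<r$ and $c\le2dF_r(-g)$.

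At the neighbour in question, the bound $F_r\ge-(1-\sqrt r)^2$ gives $c\ge F_r(g)-(2d-1)(1-\sqrt r)^2$. But by Eq. (13),
$$F_r(g)-2dF_r(-g)\ge(1-r)(2d-r)>(2d-1)(1-\sqrt r)^2 .$$
The two bounds on $c$ are therefore incompatible.

## 4. The effect of noise

We now set $\eta_x=\dot W_x$, where the $W_x$ are independent Brownian motions of variance $\sigma^2t$. For the Galerkin scheme, an independent noise acts on each retained real mode. The initial condition is fixed and arbitrary.

**Result 3.**

*(i) Under the hypotheses of Result 2(ii), the solution exists for all time for every continuous path $W$. Moreover, for all $\gamma,T>0$,*
$$\Big\langle\exp\Big(\gamma\sup_{t\le T}|h_x(t)|\Big)\Big\rangle\le C,\tag{14}$$
*where $C$ depends on the initial condition only through $\max|h(0)|$, and does not depend on $N$ or $x$.*

*(ii) Consider a singular scheme from Result 1, a singular polynomial $F$, or $F_r$ with $r>1/(2d)$, on a lattice carrying the singular solution found above. For any $T>0$, the probability that $\max h-\min h$ exceeds a large value $H$ before time $T$ is at least $cH^{-K}$ in the first two cases, and at least $ce^{-KH}$ in the third. Here $c,K>0$ do not depend on $H$. In particular, Eq. (14) fails for large $\gamma$.*

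*(iii) For $d\ge4$, the conventional bond scheme explodes before any given time $T>0$ with positive probability, for every $N$.*

We prove (i) here and the rest in Appendix B. The noise acting on $U$ is $\xi=W-\theta PW$. Fix $\epsilon>0$ and a time $t\le T$ up to which the solution exists.

Trace a path backwards in time from $(x,t)$. The path waits at its current site until some neighbour has a value of $U$ larger by at least $\epsilon$, and then jumps there. While it waits, condition (8) holds, so the drift of $U$ is at most $K(\epsilon)$, which we take nonnegative.

The number of jumps is finite. Otherwise they would accumulate at some time, near which each would raise $U$ by at least $\epsilon/2$ by continuity, and $U$ would be unbounded.

Suppose that there are $n$ jumps. Divide $[0,T]$ into $n+1$ equal intervals. Let $\Omega_n$ be the largest oscillation of any $\xi_y$ over any of these intervals, for $y$ within distance $n$ of $x$. The jumps and the division points cut the path into at most $2n+1$ pieces. Hence
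$$U_x(t)\le\max U(0)+K(\epsilon)T+R_x,\qquad R_x=\sup_{n\ge0}\big[(2n+1)\Omega_n-n\epsilon\big].\tag{15}$$

The same argument applies to $-h$ in place of $U$, because $F$ is bounded below on $[-\epsilon,\infty)$. For continuous $W$ we have $\Omega_n\to0$, so $R_x$ is finite. With Eq. (11), this bounds $h$ on both sides and proves global existence.

In the Brownian case, each $\xi_y$ has variance at most $2\sigma^2$ per unit time. Its oscillation over a time $\Delta$ exceeds $z$ with probability at most $2e^{-z^2/(16\sigma^2\Delta)}$. We apply this with $\Delta=T/(n+1)$ and $z=(H+n\epsilon)/(2n+1)$. For $H\ge\epsilon$, a union bound gives
$$\mathrm{Prob}(R_x>H)\le\sum_{n\ge0}2(n+1)(2n+1)^d\exp\Big[-\frac{\epsilon(H+n\epsilon)}{64\sigma^2T}\Big].$$
Since $\epsilon$ is arbitrary, Eq. (15) bounds every exponential moment of $\sup_tU_x$, and likewise of $\sup_t(-h_x)$, uniformly in $N$ and $x$. By Eq. (11), $(1-\theta)h_x$ is a convex combination of the $U_y$. Jensen's inequality then gives Eq. (14).

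## 5. Discussion and conclusions

We have replaced the contrast between one stable and one unstable scheme by a quantitative criterion. A bond scheme may drive its peaks upwards, provided that their neighbours rise faster. A peak is pushed by $2d$ bonds while each neighbour is pulled by one, and this is the origin of the value $1/(2d)$. For exponential tails, the maximum principle shows that no other configuration produces a singularity below this value. The freezing condition of Ref. [2], $r=0$, is recovered as $d\to\infty$.

For quadratic schemes the conclusion is negative. The Lam-Shin and Galerkin methods are regular in $d=1$, but both are singular in every higher dimension. Weak noise may make the dangerous configurations rare, but it does not remove the heavy tails that they cause.

Several questions are not settled here.

- We have not decided regularity at $r=1/(2d)$ itself.
- For finite $p$ and $d\ge2$, the range $\kappa/(2d)\le r\le1/(2d)$ is open. For example, $p=2$ gives $\kappa/(2d)=(1+\sqrt{2d})^{-2}$, so in $d=2$ the undecided range is from $1/9$ to $1/4$.
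- Result 1 does not cover every quadratic form of longer range.
- We have proved actual explosion under Brownian noise only for the conventional scheme in $d\ge4$.

Finally, regularity does not by itself place a scheme in the KPZ universality class. The family (12) with $0<r<1/(2d)$ offers a way to test whether frozen maxima matter for universality, since it is free of singularities and ghost fixed points although its peaks are not frozen.

## Appendix A

Here we prove Result 2(iii), using a discrete entropy inequality in the spirit of Ref. [14]. In view of part (ii), we may assume $p<\infty$ and $0\le r<1/2$.

Let $g_i=h_{i+1}-h_i$, so that $\sum_ig_i=0$. Site $i$ has velocity $J_i=F(g_i)+F(-g_{i-1})$, and $\dot g_i=J_{i+1}-J_i$. Define
$$E=\sum_i\frac{|g_i|^{2p+1}}{2p(2p+1)} .$$
Summation by parts gives
$$\dot E=-\sum_iJ_i\int_{g_{i-1}}^{g_i}|s|^{2p-1}ds .$$

First take $F$ to be $F_0(s)=s_+^p+r\,s_-^p$, where $s_\pm=\max(\pm s,0)$. Change variable to $w=\mathrm{sgn}(s)|s|^p$, and let $w_i$ correspond to $g_i$. Subtracting a telescoping sum, we find $\dot E=-p^{-1}\sum_iI(w_{i-1},w_i)$, where
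$$I(y,z)=\int_y^z|w|\,\big[z_++rz_-+y_-+ry_+-(1+r)|w|\big]\,dw .$$
Direct integration gives
$$6I=(z-y)^2\big[(1-2r)z+(2-r)y\big]\qquad(y,z\ge0),$$
$$6I=3(|y|+z)(y^2+z^2)-2(1+r)(|y|^3+z^3)\qquad(y<0<z),$$
$$6I=2(1+r)(y^3+|z|^3)-3r(y+|z|)(y^2+z^2)\qquad(z<0<y).$$
The remaining case follows from $I(y,z)=I(-z,-y)$.

For positive $y,z$ we have $y^3+z^3\le(y+z)(y^2+z^2)\le2(y^3+z^3)$. So the last two expressions are each at least $(1-2r)(|y|^3+|z|^3)$. Thus $I>0$ unless $y=z$. Since the $g_i$ sum to zero, $\dot E<0$ for all $g\ne0$. By compactness, $\dot E\le-c<0$ on the set $\max|g_i|=1$.

For general $F$, our assumptions give $F(ms)/F(m)\to F_0(s)$ as $m\to\infty$. The convergence is uniform on bounded sets, because $F$ is eventually increasing and $F_0$ is continuous. With $m=\max|g_i|$, it follows that
$$\dot E\le m^{2p}F(m)\,(-c+o(1)),$$
which is negative for large $m$. The slopes therefore stay bounded, and the solution is global.

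## Appendix B

Here we prove parts (ii) and (iii) of Result 3. We use the support theorem [15] in the following form. For a locally Lipschitz drift and non-degenerate additive noise, the solution reaches any given open set at any given positive time, without first exploding, with positive probability.

For (ii), let $\bar h$ be the noiseless solution that diverges at $T_*$, and put $\rho=T_*-t$. Its height range behaves as follows.

- It is of order $1/\rho$ for the schemes of section 2.
- It is of order $\rho^{-1/(p-1)}$ for a polynomial of degree $p$, by Eq. (6).
- It is $\beta^{-1}\ln(1/\rho)+O(1)$ for $F_r$, again by Eq. (6).

In each case the drift has Lipschitz constant at most $C/\rho$ on the unit ball about $\bar h$.

Choose a small $\rho_0<\min(1,T/2)$. With positive probability, the noisy solution at time $T/2$ lies within $\sqrt{\rho_0}/2$ of $\bar h(T_*-\rho_0)$. Shift the time origin of $\bar h$ to match, and write $h-\bar h=\sqrt\rho\,Z$ and $\tau=\ln(\rho_0/\rho)$. In the time $\tau$, the process $Z$ is driven by a Brownian motion of variance $\sigma^2\tau$. Its drift has size at most $C+\tfrac12$ while $|Z|\le1$.

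Without drift, the probability of staying in the unit ball up to time $\tau$ would be at least $c_0e^{-K_0\tau}$. By Girsanov's formula and the Cauchy-Schwarz inequality, the true probability is at least
$$c_0^2\exp\Big[-2K_0\tau-\frac{(C+\frac12)^2\tau}{\sigma^2}\Big],$$
which is a constant times a power of $\rho$. On this event $h$ stays within unit distance of $\bar h$. Expressing $\rho$ in terms of the height range gives the stated bounds.

For (iii), restart the clock at $T/2$ and put $k=h-W$. We work on the event, of positive probability, that all $|W_x|\le1$ for the remaining time. Let $H=k_0$ and $y_x=k_x/H$. Consider the region in which $H$ is large and
$$-0.03\le y_x\le0.2\qquad(x\ne0).$$
With $V_x=\sum_\mu(y_{x+\mu}-y_x)^2$, the conventional scheme gives
$$\dot H=\tfrac12\lambda H^2\big[V_0+O(1/H)\big],\qquad \dot y_x=\tfrac12\lambda H\big[V_x-y_xV_0+O(1/H)\big].$$
Throughout the region, $V_0\ge2d\,(0.8)^2=1.28\,d$.

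On the face $y_x=-0.03$, we have $V_x-y_xV_0\ge0.03V_0>0$. On the face $y_x=0.2$, we have
$$V_x\le0.64+(2d-1)(0.23)^2<0.256\,d\le y_xV_0\qquad(d\ge4).$$
For large $H$ the flow therefore points into the region on every face. Inside it, $\dot H\ge cH^2$, so the solution explodes within a time $1/(cH)$. By the support theorem, the solution lies in this region at time $T/2$, with $H$ large enough to explode before $T$, with positive probability. This proves (iii).
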